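# Global expansion of a gas into physical vacuum: arbitrary domains, the sharp velocity condition, and scattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the compressible Euler equations with a physical vacuum boundary, in any dimension and for any $\gamma>1$. We prove that a gas of small density expands globally if the free flow $x+tu_0(x)$ has no collisions, including at $t=\infty$. The domain, the density profile and the entropy are arbitrary, and $u_0$ need not be close to an affine field. The condition on $u_0$ is also necessary for expansion that is uniform in the small density limit. We further prove that every linearly expanding solution is stable, and we classify these solutions by their scattering data.

## 1. Introduction

### 1.1 The problem

Fix $d\ge1$ and $\gamma>1$, and put $\alpha=1/(\gamma-1)$ and $\beta=d(\gamma-1)$. Let $\Omega\subset\mathbb R^d$ be a bounded open set with smooth boundary, not necessarily connected. "Smooth" means $C^\infty$ up to the boundary. We study
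$$
\rho_t+\operatorname{div}(\rho u)=0,\qquad \rho(u_t+u\cdot\nabla u)+\nabla(e^S\rho^\gamma)=0,\qquad S_t+u\cdot\nabla S=0
$$
in a domain that moves with the gas and on whose boundary $\rho=0$.

A *profile* is a pair $(w,\mu)$ of smooth functions on $\overline\Omega$ such that $\mu>0$ and $w$ is comparable to $\operatorname{dist}(\cdot,\partial\Omega)$. The latter is the physical vacuum condition. The reference density and entropy are
$$
\rho_0=\mu\,(\delta w)^\alpha,\qquad S_0=-\gamma\log\mu,\qquad 0<\delta\le1 .
$$
The isentropic case is $\mu=1$. Along the flow map $\eta(t,x)$ we have $\rho\circ\eta=\rho_0/\det D\eta$ and $S\circ\eta=S_0$. The Euler equations become
$$
\eta_{tt}+\delta F(\eta)=0,\qquad F(\eta)=\frac{1+\alpha}{\mu}\,(D\eta)^{-\top}\nabla\big(w\,(\det D\eta)^{-1/\alpha}\big). \tag{1}
$$
By the Piola identity, with summation over repeated indices,
$$
\mu F(\eta)_i=w^{-\alpha}\partial_k\big(w^{1+\alpha}Q(D\eta)^k_i\big),\qquad Q(B)=(\det B)^{-1/\alpha}B^{-1}. \tag{2}
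$$

For a map $\xi:\overline\Omega\to\mathbb R^d$ let
$$
\iota(\xi)=\inf_{x\ne y}\frac{|\xi(x)-\xi(y)|}{|x-y|}.
$$
A smooth map $\xi$ is an injective immersion exactly when $\iota(\xi)>0$. We have $|\det D\xi|\ge\iota(\xi)^d$ and $|\iota(\xi)-\iota(\tilde\xi)|\le C_\Omega\|\xi-\tilde\xi\|_{C^1}$. Let $\mathrm{Emb}$ be the set of smooth $\xi$ with $\iota(\xi)>0$ and $\det D\xi>0$. A *solution* is a smooth solution of (1) with $\eta(t)\in\mathrm{Emb}$ at each time. Set
$$
n_0=\lfloor\alpha\rfloor+d+2,\qquad N_0=2n_0+4,\qquad M=N_0+3 .
$$
A solution on $[t_0,\infty)$, $t_0\ge0$, is *expanding* if
$$
\sup_t\frac{\|\eta(t)\|_{C^M}}{1+t}<\infty\qquad\text{and}\qquad \inf_t\frac{\iota(\eta(t))}{1+t}>0 .
$$

### 1.2 Previous results

Suppose first that the sound speed is small and smooth across the vacuum, which excludes a physical vacuum. In this setting Serre [Se] proved global existence for nearly linear velocities. Grassin [G] extended this to velocities on $\mathbb R^d$ for which the spectrum of $Du_0$ stays away from $(-\infty,0]$.

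For a physical vacuum, local well-posedness is due to Coutand–Shkoller [CS] and Jang–Masmoudi [JM], and at low regularity to Ifrim–Tataru [IT] and Liu–Luo [LL]. The global results, for $d=3$, are as follows.

- Sideris [Si] constructed the affine motions $\eta=A(t)x$. He proved asymptotic completeness within this finite-dimensional family for $4/3<\gamma<2$.
- Stability of expanding affine motions was proved by Hadžić–Jang [HJ] for $\gamma\le5/3$, by Shkoller–Sideris [SS] for $\gamma>5/3$, and by Rickard–Hadžić–Jang [RHJ] for variable entropy.
- Parmeshwar–Hadžić–Jang [PHJ] allowed a general $w$ when $\delta$ is small. Their theorem assumes that $\Omega$ is a ball, that $\mu=1$, and that $u_0=x+O(\sqrt{\varepsilon\delta})$ in a high norm, with $\varepsilon$ small. They remark that small deformations of ellipsoids can also be treated.

There are related results for several well-separated, nearly spherical gravitating bodies [P] and for spherically symmetric relativistic gases [DHL]. To my knowledge, all previous global results for (1) without symmetry require a nearly affine flow, and the analogue of Grassin's theorem was not known.

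### 1.3 New results

**Theorem 1 (small density).** *Let $(w,\mu)$ be any profile and $u_0$ a smooth vector field on $\overline\Omega$. Consider (1) with $\eta(0)=x$ and $\eta_t(0)=u_0$.*

*(i) Suppose that for some $c>0$*
$$
\iota(x+tu_0)\ge c\,(1+t)\qquad\text{for all }t\ge0. \tag{NC}
$$
*Then there is $\delta_0>0$ such that for $\delta\le\delta_0$ the solution is global and expanding, with $\iota(\eta(t))\ge\frac c2(1+t)$. There is $U\in\mathrm{Emb}$ such that, for every $k$,*
$$
\|\eta-x-tu_0\|_{C^k}\le C_k\delta t,\qquad \|U-u_0\|_{C^k}\le C_k\delta,\qquad \|\eta_t-U\|_{C^k}\le C_k\delta(1+t)^{-\beta},
$$
*with $C_k$ independent of $\delta$ and $t$. The threshold $\delta_0$ depends only on $\Omega,\gamma,c$ and on upper bounds for $\|(u_0,w,\mu)\|_{C^M}$, $1/\mu$ and $\operatorname{dist}(\cdot,\partial\Omega)/w$.*

*(ii) Conversely, suppose that for some $c>0$ and some sequence $\delta_n\to0$ the solutions are global and satisfy $\iota(\eta(t))\ge c(1+t)$. Then (NC) holds.*

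By compactness, the no-collision condition (NC) says that $\sigma x+(1-\sigma)u_0$ is an injective immersion for every $\sigma\in[0,1]$. Equivalently:

- $Du_0(x)$ has no eigenvalue in $(-\infty,0]$;
- for $x\ne y$, the vector $u_0(x)-u_0(y)$ is not a nonpositive multiple of $x-y$.

Every strongly monotone field satisfies (NC). So does the restriction to $\Omega$ of every field of Grassin's type, meaning that $Du_0$ is bounded on $\mathbb R^d$ with spectrum in a compact subset of $\mathbb C\setminus(-\infty,0]$. This follows from Hadamard's global inverse function theorem. The vorticity may be large, and $\operatorname{div}u_0$ may be negative everywhere, as for $u_0=(-x_1-x_2,\,x_1-x_2,\,x_3)$.

The next two theorems assume no smallness of the profile, so we set $\delta=1$.

**Theorem 2 (stability).** *Let $\bar\eta$ be any expanding solution on $[0,\infty)$, with profile $(\bar w,\bar\mu)$. There are $\varepsilon_0,C>0$ with the following property. Let $(w,\mu)$ be a profile and $\eta_0,\eta_1$ smooth maps with*
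$$
\varepsilon:=\|(w-\bar w,\ \mu-\bar\mu,\ \eta_0-\bar\eta(0),\ \eta_1-\bar\eta_t(0))\|_{C^M}\le\varepsilon_0 .
$$
*Then the solution with profile $(w,\mu)$ and data $(\eta_0,\eta_1)$ is global and expanding, and $\|\eta(t)-\bar\eta(t)\|_{C^3}\le C\varepsilon(1+t)$.*

For $U\in\mathrm{Emb}$ and integers $1\le j\le1/\beta$, define recursively
$$
f_j=\frac1{(j-1)!}\frac{d^{j-1}}{dz^{j-1}}\Big|_{z=0}F\Big(U+\sum_{1\le i<j}z^iU_i\Big),\qquad U_j=\frac{f_j}{j\beta(1-j\beta)}\quad\text{if }j\beta<1 .
$$
Let $U_*=f_{1/\beta}$ if $1/\beta$ is an integer, and $U_*=0$ otherwise. Put
$$
\Phi_U(t)=(1+t)U+\sum_{1\le j<1/\beta}(1+t)^{1-j\beta}U_j+\log(1+t)\,U_* .
$$
For $\beta>1$ this is just $(1+t)U$.

**Theorem 3 (scattering).** *Fix any profile.*

*(i) For each expanding solution there is a unique pair $(U,V)\in\mathrm{Emb}\times C^\infty(\overline\Omega;\mathbb R^d)$ such that $\eta(t)-\Phi_U(t)\to V$ in every $C^k$ as $t\to\infty$.*

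*(ii) Every such pair arises from an expanding solution on some interval $[t_0,\infty)$. Two expanding solutions with the same pair coincide wherever both are defined.*

The rescaled density $(1+t)^d\rho(t,(1+t)y)$ converges to the push-forward of $\rho_0$ by $U$. Taking $U=x$ shows that every density $\mu w^\alpha$, on every smooth bounded domain, is the limiting shape of an expanding gas.

We use smooth data and have not minimised $M$. The earlier global results use weighted Sobolev spaces with fewer derivatives. Remark 11 treats data of finite regularity.

### 1.4 Local theory and method

We use one result from the literature on this free boundary problem.

**Theorem 4 (local theory [IT, LL]).** *Given a profile, $\delta>0$, $\eta(t_0)\in\mathrm{Emb}$ and smooth $\eta_t(t_0)$, there is a unique solution on a maximal open interval containing $t_0$. Near a finite endpoint, $\|\eta\|_{C^3}+\|\eta_t\|_{C^3}+1/\iota(\eta)$ is unbounded.*

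This is the smooth, Lagrangian form of the uniqueness, existence and continuation theorems of [IT, Theorems 1, 2, 4] for constant entropy, and of their counterparts in [LL] for variable entropy. Smooth data belong to all the Sobolev spaces used there. A bound on the displayed quantity keeps the boundary uniformly embedded and the enthalpy nondegenerate. It also bounds the enthalpy, velocity and entropy in $C^2$. The continuation criterion therefore applies at every level of regularity. Our isentropic results rely only on [IT].

We borrow several ideas. The compactification of time was used by Serre [Se]. The norms with one extra weight per transversal derivative, and the separate treatment of the curl, come from [JM]; see also [CS]. The cancellation in Lemma 6 is a version, for general domains, of the one in [JM, HJ]. Letting the top spatial norm grow when $\beta>2$ is an idea of [SS].

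The new ingredient is Proposition 7, which compares a solution with an arbitrary approximate solution. The curl and a corrected time derivative of the curl are both included in the energy. This gives a *linear* differential inequality with an integrable coefficient, so no term has to be absorbed by smallness. The estimate is uniform in $\delta$ and can be used in both time directions.

## 2. Weighted calculus

Let $Z_{ij}=(\partial_iw)\partial_j-(\partial_jw)\partial_i$, so that $Z_{ij}w=0$. A *word* is a composition $Y=X_n\cdots X_1$ of letters $X_l\in\{\partial_i,Z_{ij}\}$. The empty word is the identity. Write $|Y|=n$, and let $m(Y)$ be the number of letters of the form $\partial_i$.

A *subword* is obtained by deleting letters, and $\tilde Y\prec Y$ means that $\tilde Y$ is a proper subword. The Leibniz rule reads $Y(fg)=\sum Y_1f\,Y_2g$, summed over the splittings of $Y$ into complementary subwords.

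For $s>0$ and smooth $f$ define
$$
\|f\|_s^2=\int_\Omega w^s|f|^2,\qquad \|f\|_{s,n}^2=\sum_{|Y|\le n}\|Yf\|_{s+m(Y)}^2,\qquad |f|_n=\max_{|Y|\le n}\|w^{m(Y)/2}Yf\|_{L^\infty}.
$$
The norms become weaker as $s$ increases. We use without comment the bounds
$$
\|Yf\|_{s+m(Y),n}\le\|f\|_{s,n+|Y|},\qquad \|gf\|_{s,n}\lesssim\|g\|_{C^n}\|f\|_{s,n}.
$$
Induction on $|Y|$ gives
$$
DYf-YDf=\sum_{\tilde Y\prec Y}c_{\tilde Y}\,\tilde YDf, \tag{3}
$$
with smooth tensor coefficients. For norms of order at most $N$, all constants in this section depend on $w$ only through bounds for $\|w\|_{C^{N+3}}$ and $\operatorname{dist}(\cdot,\partial\Omega)/w$.

**Lemma 5.**

*(a) $\|f\|_s\lesssim\|f\|_{s+2}+\|Df\|_{s+2}$. Hence $\|f\|_{s,n}\lesssim\|f\|_{s+1,n+1}$.*

*(b) $\|wf\|_{s,n}\lesssim\|f\|_{s+2,n}$.*

*(c) $|f|_n\lesssim\|f\|_{\alpha+1,n+n_0}$. Hence $|Df|_n\lesssim\|f\|_{\alpha,n+n_0+1}$ and $\|f\|_{C^k}\lesssim\|f\|_{\alpha,n_0+2k}$.*

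*Proof.* (a) This is Hardy's inequality. Integrating $\operatorname{div}(w^{s+1}f^2\nabla w)$ over $\Omega$ gives
$$
\int w^s|\nabla w|^2f^2\lesssim\|f\|_s\big(\|f\|_{s+2}+\|Df\|_{s+2}\big).
$$
Since $|\nabla w|^2+w^2\gtrsim1$, the first claim follows. Applying it to each $Yf$ gives the second.

(b) Expand $Y(wf)$. The term $wYf$ is bounded directly. Any other term $Y_1w\,Y_2f$ vanishes unless $Y_1$ contains a letter $\partial_i$. In that case $m(Y_2)\le m(Y)-1$ and $|Y_2|\le n-1$. The term is then bounded by $\|f\|_{s+1,n-1}$, and (a) applies.

(c) Let $|Y|\le n$, $g=Yf$, $m=m(Y)$ and $s=\alpha+1+m$. Normalise so that $\|g\|_{s,n_0}\le1$. Put $\ell=\lfloor d/2\rfloor+1$ and $j=n_0-\ell\ge\ell$. For $k\le j$ and $i\le\ell$ we have $\|D^{k+i}g\|_{s+j+i,\ell-i}\lesssim1$. Using (a) $\ell-i$ times gives
$$
\|D^{k+i}g\|_{s+j+2i-\ell}\lesssim1 .
$$
Let $\varrho=\operatorname{dist}(x,\partial\Omega)$. On the ball $B(x,\varrho/2)$ we have $w\approx\varrho$, so Sobolev's inequality yields
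$$
|D^kg(x)|^2\lesssim\sum_{i\le\ell}\varrho^{2i-d}\int_{B(x,\varrho/2)}|D^{k+i}g|^2\lesssim\varrho^{-2\lambda},\qquad 2\lambda=d+s+j-\ell .
$$
Since $n_0>\alpha+d+1$, we have $j-\lambda>-m/2$. For $x$ near the boundary, apply Taylor's formula along the normal, starting from a fixed distance $\varrho_0$. This gives
$$
|g(x)|\lesssim1+\int_\varrho^{\varrho_0}\tau^{j-1-\lambda}\,d\tau\lesssim\varrho^{-m/2},
$$
which proves the first claim. The others follow from $\|Df\|_{\alpha+1,n}\lesssim\|f\|_{\alpha,n+1}$ and from its consequence $\|Df\|_{\alpha,n}\lesssim\|f\|_{\alpha,n+2}$, obtained using (a). ∎

For a matrix field $T$ and $q>0$ let
$$
(\mathcal D_qT)_i=w^{-q}\partial_k(w^{q+1}T^k_i)=w\,\partial_kT^k_i+(q+1)(\partial_kw)T^k_i .
$$

**Lemma 6.** *We have $\|\mathcal D_qT\|_{q,n}\lesssim\|T\|_{q+1,n+1}$. For every word $Y$, with $q=\alpha+m(Y)$,*
$$
\|Y\mathcal D_\alpha T-\mathcal D_qYT\|_q\lesssim\|T\|_{\alpha+1,|Y|}.
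$$

*Proof.* The first bound follows from Lemma 5(a),(b). Suppressing the index $i$, a direct computation gives
$$
\begin{aligned}
\partial_l\mathcal D_qT-\mathcal D_{q+1}\partial_lT&=Z_{lk}T^k+(q+1)(\partial_k\partial_lw)T^k,\\
Z\mathcal D_qT-\mathcal D_qZT&=w\,[Z,\partial_k]T^k+(q+1)(Z\partial_kw)T^k .
\end{aligned}
$$
Thus for each letter $X$ the operator $\mathcal C_{X,q}=X\mathcal D_q-\mathcal D_{q+m(X)}X$ satisfies
$$
\|\mathcal C_{X,q}T\|_{q+m(X),n}\lesssim\|T\|_{q+1,n+1}.
$$
For $X=\partial_l$ this is immediate, and for $X=Z$ it follows from Lemma 5(a),(b).

Now let $Y=X_n\cdots X_1$ and $q_j=\alpha+m(X_j\cdots X_1)$. Then
$$
Y\mathcal D_\alpha T-\mathcal D_{q_n}YT=\sum_{j=1}^nX_n\cdots X_{j+1}\,\mathcal C_{X_j,q_{j-1}}\,X_{j-1}\cdots X_1T .
$$
The $\|\cdot\|_{q_n}$ norm of the $j$-th term is $\lesssim\|X_{j-1}\cdots X_1T\|_{q_{j-1}+1,\,n-j+1}\le\|T\|_{\alpha+1,n}$. ∎

## 3. The comparison estimate

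Put $\sigma=1/(1+t)\in(0,1]$ and $\zeta=\sigma\eta$. A prime denotes $\partial_\sigma$. Since $\eta_{tt}=\sigma^3\zeta''$ and $F(\eta)=\sigma^{1+\beta}F(\zeta)$, equation (1) becomes
$$
\zeta''+a^2F(\zeta)=0,\qquad a=\sqrt\delta\,\sigma^{\beta/2-1}. \tag{4}
$$
Set
$$
\nu=\min(\beta/2,1),\qquad b=\sigma^{\nu-1},\qquad \chi=1+\beta/2 .
$$
Then
$$
\max(1,a)\le b,\qquad \sigma^{\beta-2}\le b^2,\qquad \int_0^1b\,d\sigma<\infty,\qquad \int_\sigma^1s^{\beta-2}\,ds\lesssim b(\sigma). \tag{5}
$$

Let $\zeta$ solve (4) on an interval $I\subset(0,1]$, and let $\bar\zeta$ be any smooth family in $\mathrm{Emb}$ on $I$. Define
$$
\theta=\zeta-\bar\zeta,\qquad r=\bar\zeta''+a^2F(\bar\zeta),\qquad R=\|r\|_{C^{N+1}},
$$
$$
A_N=\|\theta\|_{\alpha,N}+b^{-1}\|\theta'\|_{\alpha,N},\qquad \Delta_N=\|\theta\|_{C^{N+1}}+\|\theta'\|_{C^{N+1}} .
$$

**Proposition 7.** *Let $N\ge N_0$ and $K\ge1$. Assume on $I$ that*

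- *(H1) $\|(w,\mu)\|_{C^{N+3}}\le K$, $\ \mu\ge1/K$, $\ w\ge\operatorname{dist}(\cdot,\partial\Omega)/K$;*
- *(H2) $\|\bar\zeta\|_{C^{N+3}}+b^{-1}\|\bar\zeta'\|_{C^{N+1}}+a^{-2}\|\bar\zeta''\|_{C^{N+1}}\le K$, $\ \det D\bar\zeta\ge1/K$;*
- *(H3) $A_{N-1}\le K$, $\ \det D\zeta\ge1/K$.*

*Then for $\sigma_1\le\sigma_2$ in $I$,*
$$
A_N(\sigma_1)\le C\Big(\Delta_N(\sigma_2)+\int_{\sigma_1}^{\sigma_2}\frac Rb\,d\sigma\Big), \tag{6}
$$
$$
A_N(\sigma_2)\le C\sigma_2^\chi\Big(\sigma_1^{-\chi}\Delta_N(\sigma_1)+\int_{\sigma_1}^{\sigma_2}\sigma^{-\chi}R\,d\sigma\Big). \tag{7}
$$
*The constant $C$ depends only on $\Omega,\gamma,N,K$.*

*Proof.* Write
$$
\Theta=D(\mu\theta),\qquad L=\|\theta\|_{\alpha,N},\qquad P=L+\|D\theta\|_{\alpha+1,N},\qquad v=\|\theta'\|_{\alpha,N}.
$$
For a word $Y$ we always write $q=\alpha+m(Y)$. From the definitions,
$$
\|D\theta\|_{\alpha+1,N-1}\lesssim L,\qquad \|\Theta\|_{\alpha+1,N}\lesssim P,\qquad \|(D\theta',\Theta')\|_{\alpha+1,N-1}\lesssim v. \tag{8}
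$$
Let $h=\lceil N/2\rceil$. Since $N\ge2n_0+4$ and $n_0\ge3$, both $h+n_0+1$ and $n_0+6$ are at most $N-1$. Lemma 5(c), the hypotheses and (4) therefore give
$$
\|\zeta\|_{C^3}+|D\theta|_h\lesssim1,\qquad |D\theta'|_h+|\Theta'|_h+\|D\zeta'\|_{L^\infty}\lesssim b,\qquad \|(\zeta'',\theta'')\|_{C^1}\lesssim a^2. \tag{9}
$$

**Step 1: the differentiated equation.** Let $T=Q(D\zeta)-Q(D\bar\zeta)$. By (2),
$$
\theta''+a^2\mu^{-1}\mathcal D_\alpha T=-r. \tag{10}
$$
Let $\mathcal Q$ be the derivative of $Q$ at $D\zeta$. Explicitly,
$$
\mathcal QH=-(\det D\zeta)^{-1/\alpha}(D\zeta)^{-1}\big(G+\alpha^{-1}(\operatorname{tr}G)\,\mathrm{Id}\big),\qquad G=H(D\zeta)^{-1}.
$$
We claim that
$$
\|YT-\mathcal Q\,YD\theta\|_{q+1}\lesssim P\qquad\text{for }|Y|\le N+1. \tag{11}
$$

The matrices $D\zeta$ and $D\bar\zeta$ lie in a fixed compact subset of $\{\det>0\}$. On this set $Q$ and its derivatives are bounded and Lipschitz. This proves (11) for the empty word.

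For other words, write $T=\Psi(x,D\theta)$ with $\Psi(x,B)=Q(D\bar\zeta(x)+B)-Q(D\bar\zeta(x))$, and apply the chain rule. One term is $\mathcal Q\,YD\theta$. The term in which every letter falls on the first argument of $\Psi$ is $O(|D\theta|)$, by the Lipschitz property. Every other term is bounded pointwise by
$$
C\,|Y_1D\theta|\cdots|Y_jD\theta|,\qquad j\ge1,
$$
where the $Y_i$ are disjoint proper subwords of $Y$. The longest has length at most $N$, and the others have length at most $\lfloor(N+1)/2\rfloor=h$. Also $\sum m(Y_i)\le m(Y)$. Estimating the longest factor by $\|D\theta\|_{\alpha+1,N}$ and the others by $|D\theta|_h$ proves (11). In particular,
$$
\|T\|_{\alpha+1,N}\lesssim P. \tag{12}
$$

From now on $|Y|\le N$. Put $\Gamma_Y=YT-\mathcal Q\,DY\theta$. By (11) and (3), $\|\Gamma_Y\|_{q+1}\lesssim P$. Moreover,
$$
\partial_l\Gamma_Y=(\partial_lYT-\mathcal Q\,\partial_lYD\theta)+\mathcal Q\,\partial_l(YD\theta-DY\theta)-(\partial_l\mathcal Q)\,DY\theta .
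$$
Using (11) for the word $\partial_lY$, together with (3) and (9), we get $\|D\Gamma_Y\|_{q+2}\lesssim P$. Lemma 5(a) now gives $\|\mathcal D_q\Gamma_Y\|_q\lesssim P$.

Apply $Y$ to (10). The terms in which a letter falls on $\mu^{-1}$ are bounded in $\|\cdot\|_q$ by $Ca^2\|\mathcal D_\alpha T\|_{\alpha,N-1}\lesssim a^2P$. Lemma 6 and (12) control the commutator with $\mathcal D_\alpha$. Hence
$$
\big\|\mu Y\theta''+a^2\mathcal D_q(\mathcal Q\,DY\theta)\big\|_q\lesssim a^2P+R. \tag{13}
$$

**Step 2: the curl.** For matrices write $B\wedge\tilde B=B^\top\tilde B-\tilde B^\top B$. Then $Df\wedge Dg$ is the curl of $f^i\nabla g^i$. By (1), $\mu F(\xi)_i\nabla\xi^i$ is a gradient for every $\xi\in\mathrm{Emb}$, so $D(\mu F(\xi))\wedge D\xi=0$. Applying this to $\zeta$ and to $\bar\zeta$ gives
$$
\Theta''\wedge D\zeta=g:=-D(\mu\bar\zeta'')\wedge D\theta-D(\mu r)\wedge D\bar\zeta,\qquad \|g\|_{\alpha+1,N}\lesssim a^2P+R. \tag{14}
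$$

Let $\sum^*$ denote the sum over splittings of $Y$ into two nonempty subwords $Y_1,Y_2$. Define
$$
\omega_Y=Y\Theta\wedge D\zeta,\qquad \pi_Y=Y\Theta'\wedge D\zeta-Y\Theta\wedge D\zeta'+{\sum}^*\,Y_1\Theta'\wedge Y_2D\zeta .
$$
When $\pi_Y$ is differentiated, the two terms $\pm Y\Theta'\wedge D\zeta'$ cancel. Using $Y$ applied to (14), we obtain
$$
\begin{aligned}
\omega_Y'&=\pi_Y+2\,Y\Theta\wedge D\zeta'-{\sum}^*\,Y_1\Theta'\wedge Y_2D\zeta,\\
\pi_Y'&=Yg-\Theta''\wedge YD\zeta-Y\Theta\wedge D\zeta''+{\sum}^*\,Y_1\Theta'\wedge Y_2D\zeta' .
\end{aligned}
$$
The term $\Theta''\wedge YD\zeta$ is absent when $Y$ is empty.

In the starred sums both words have length at most $N-1$, and one has length at most $h$. Split $\zeta=\bar\zeta+\theta$. Estimate factors containing $\bar\zeta$ by (H2). In the remaining products, estimate the shorter factor by (9) and the longer one by (8). This gives
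$$
\Big\|{\sum}^*Y_1\Theta'\wedge Y_2D\zeta\Big\|_{q+1}\lesssim v+bP,\qquad \Big\|{\sum}^*Y_1\Theta'\wedge Y_2D\zeta'\Big\|_{q+1}\lesssim bv. \tag{15}
$$
By (9), the terms $\Theta''\wedge YD\theta$ and $Y\Theta\wedge D\zeta''$ have $\|\cdot\|_{q+1}$ norm $\lesssim a^2P$. Finally, (10), Lemma 6 and (12) give
$$
\|\Theta''\wedge YD\bar\zeta\|_{q+1}\lesssim\|\theta''\|_{\alpha,1}\lesssim a^2\|T\|_{\alpha+1,2}+R\lesssim a^2P+R .
$$
With $\kappa^2=\sum_{|Y|\le N}\|\pi_Y\|_{q+1}^2$, we conclude that
$$
\|\omega_Y'\|_{q+1}\lesssim\kappa+v+bP,\qquad \|\pi_Y'\|_{q+1}\lesssim a^2P+bv+R. \tag{16}
$$

**Step 3: the energy.** Consider the bilinear form
$$
\mathfrak q(H,\tilde H)=-(\mathcal QH)^k_i\tilde H^i_k=(\det D\zeta)^{-1/\alpha}\big(\operatorname{tr}(G\tilde G)+\alpha^{-1}\operatorname{tr}G\operatorname{tr}\tilde G\big),
$$
where $G=H(D\zeta)^{-1}$ and $\tilde G=\tilde H(D\zeta)^{-1}$. It is symmetric. We have
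$$
\operatorname{tr}G^2=|G|^2-\tfrac12|G-G^\top|^2,\qquad H\wedge D\zeta=(D\zeta)^\top(G^\top-G)D\zeta .
$$
Therefore
$$
\mathfrak q(H,H)\ge C^{-1}|H|^2-C|H\wedge D\zeta|^2 .
$$
By (3), (8) and the Leibniz rule,
$$
\|YD\theta-DY\theta\|_{q+1}+\|\omega_Y-\mu\,DY\theta\wedge D\zeta\|_{q+1}\lesssim L .
$$
Hence, for a large constant $\Lambda=\Lambda(\Omega,\gamma,N,K)$,
$$
\Pi:=\sum_{|Y|\le N}\Big(\int w^{q+1}\mathfrak q(DY\theta,DY\theta)+\Lambda\|\omega_Y\|_{q+1}^2\Big)+\Lambda L^2\approx P^2 .
$$
Let also $\mathcal K=\sum_{|Y|\le N}\int\mu w^q|Y\theta'|^2\approx v^2$.

Multiply the expression in (13) by $2w^qY\theta'$ and integrate by parts. There is no boundary term, because $w^{q+1}$ vanishes on $\partial\Omega$. The coefficients of $\mathfrak q$ have $\sigma$-derivative $O(b)$, by (9). Together with (16) and $|(L^2)'|\le2Lv$, this gives
$$
|\mathcal K'+a^2\Pi'|\lesssim a^2P\,(v+\kappa+bP)+Rv,\qquad |(\kappa^2)'|\lesssim\kappa\,(a^2P+bv+R). \tag{17}
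$$

Define
$$
E=b^{-2}(\mathcal K+\kappa^2+a^2\Pi)+L^2 .
$$
Then $v+\kappa+aP\lesssim b\sqrt E$. By (15), $\kappa\lesssim b\Delta_N$. Since $\max(1,a)\le b$, it follows that
$$
A_N\lesssim\sqrt E\lesssim\Delta_N .
$$
From (17) and $a\le b$,
$$
\Big|E'-(b^{-2})'(\mathcal K+\kappa^2)-(a^2b^{-2})'\,\Pi\Big|\lesssim bE+\frac Rb\sqrt E .
$$
The weights $b^{-2}=\sigma^{2-2\nu}$ and $a^2b^{-2}=\delta\sigma^{\beta-2\nu}$ have exponents in $[0,2\chi]$. Thus
$$
-CbE-C\frac Rb\sqrt E\ \le\ E'\ \le\ \Big(\frac{2\chi}\sigma+Cb\Big)E+C\frac Rb\sqrt E .
$$
Since $b$ is integrable and $b\ge1$, Gronwall's inequality gives (6) from the left inequality and (7) from the right one. ∎

## 4. Global existence and stability

We first show that one fixed norm controls all higher norms, uniformly in time.

**Lemma 8.** *Let $\zeta$ solve (4) on $(0,\sigma_0]$, with $\det D\zeta\ge1/K$ and $\|\zeta\|_{\alpha,N_0}+b^{-1}\|\zeta'\|_{\alpha,N_0}\le K$. Then $\zeta$ is bounded in every $C^k$. The bounds depend on $k$, $K$, the profile and the Cauchy data at $\sigma_0$, but not on $\delta$. The hypotheses hold, for some $K$, for every expanding solution.*

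*Proof.* Take $\bar\zeta=x$. Then (H1) and (H2) hold at every order, and $R\lesssim a^2\le b^2$. If $A_{N-1}$ is bounded, (6) shows that $A_N$ is bounded. Induction and Lemma 5(c) prove the first claim.

For an expanding solution, (4) gives $\|\zeta''\|_{C^{N_0+1}}\lesssim\sigma^{\beta-2}$. Hence $\|\zeta'\|_{C^{N_0+1}}\lesssim b$ by (5). ∎

**Lemma 9.** *Assume (H1) and (H2) on $(0,1]$ with $N=N_0$. Assume also that $\iota(\bar\zeta)\ge c>0$ and $R\le\varepsilon\sigma^{\beta-2}$. If $\varepsilon\le\varepsilon_0(\Omega,\gamma,K,c)$, then the solution of (4) with the Cauchy data of $\bar\zeta$ at $\sigma=1$ exists on $(0,1]$. It satisfies $A_{N_0}\le C\varepsilon$ and $\iota(\zeta)\ge c/2$, and it is expanding.*

*Proof.* By Lemma 5(c), $\|\theta\|_{C^3}+b^{-1}\|\theta'\|_{C^3}\lesssim A_{N_0}$. Fix $\varepsilon_1\in(0,1]$ so small that $A_{N_0}\le\varepsilon_1$ implies $\iota(\zeta)\ge c/2$.

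Let $I\subset(0,1]$ be the maximal interval containing $1$ on which the solution exists and $A_{N_0}\le\varepsilon_1$. On $I$ we have $\det D\zeta\ge(c/2)^d$, so Proposition 7 applies. By (6) and (5),
$$
A_{N_0}\lesssim\varepsilon\int_0^1b\,d\sigma\qquad\text{on }I .
$$
For small $\varepsilon$ this gives $A_{N_0}\le\varepsilon_1/2$. Continuity and Theorem 4 then force $I=(0,1]$. By Lemma 8, the solution is expanding. ∎

**Proof of Theorem 1(i).** Take the free flow,
$$
\bar\zeta=\frac{x+tu_0}{1+t}=\sigma x+(1-\sigma)u_0 .
$$
By (NC), $\iota(\bar\zeta)\ge c$, and by continuity in $\sigma$, $\det D\bar\zeta\ge c^d$. Since $\bar\zeta''=0$, hypothesis (H2) holds uniformly in $\delta$. The residual is $r=\delta\sigma^{\beta-2}F(\bar\zeta)$, so Lemma 9 applies with $\varepsilon=C\delta$. This gives global existence, the lower bound on $\iota$, and the stated dependence of $\delta_0$.

By Lemma 8, $\zeta$ is bounded in every $C^k$, uniformly in $\delta$. Hence
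$$
\eta_{tt}=-\delta(1+t)^{-1-\beta}F(\zeta),\qquad \|F(\zeta)\|_{C^k}\le C_k .
$$
Integration in $t$ gives the limit $U=\lim\eta_t$ and the three estimates. Since also $U=\lim\zeta$, we have $U\in\mathrm{Emb}$. ∎

**Proof of Theorem 1(ii).** The lower bound on $\iota$ gives $|Q(D\eta)|\lesssim(1+t)^{-1-\beta}$, uniformly in $\delta=\delta_n$. Testing (1) against $\mu w^\alpha u_0$ and using (2), we get
$$
\Big|\int\mu w^\alpha(\eta_t-u_0)\cdot u_0\Big|\lesssim\delta .
$$
Testing against $\mu w^\alpha\eta_t$ shows that the energy
$$
\frac12\int\mu w^\alpha|\eta_t|^2+\alpha\delta\int w^{1+\alpha}(\det D\eta)^{-1/\alpha}
$$
is conserved. These two facts give $\int\mu w^\alpha|\eta_t-u_0|^2\lesssim\delta$ for all $t$.

For fixed $t$, a subsequence of the maps $\eta(t)$ therefore converges to $x+tu_0$ almost everywhere. The inequality $|\eta(t,x)-\eta(t,y)|\ge c(1+t)|x-y|$ passes to the limit for almost all $x,y$. By continuity it holds for all $x,y$, which is (NC). ∎

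**Proof of Theorem 2.** Let $\bar F$ be the operator in (1) for the profile $(\bar w,\bar\mu)$, and let $\zeta^0=\sigma\bar\eta$. Put
$$
\bar\zeta=\zeta^0+\sigma\big(\eta_0-\bar\eta(0)\big)+(1-\sigma)\big(\eta_1-\bar\eta_t(0)\big).
$$
At $\sigma=1$ this has the Cauchy data corresponding to $(\eta_0,\eta_1)$. Also
$$
\|\bar\zeta-\zeta^0\|_{C^M}\lesssim\varepsilon,\qquad \bar\zeta''=-\sigma^{\beta-2}\bar F(\zeta^0).
$$
For small $\varepsilon$, these facts and (5) give (H2) and a lower bound for $\iota(\bar\zeta)$, with uniform constants. Hypothesis (H1) is also uniform, because $w-\bar w$ vanishes on $\partial\Omega$ and is $O(\varepsilon)$ in $C^1$. Finally,
$$
R=\sigma^{\beta-2}\|F(\bar\zeta)-\bar F(\zeta^0)\|_{C^{M-2}}\lesssim\varepsilon\sigma^{\beta-2}.
$$
Lemma 9 and Lemma 5(c) finish the proof. ∎

**Remark 10 (sharpness).** The decay rate in Theorem 1 is exact. The proof shows that $(1+t)^\beta(\eta_t-U)\to\delta F(U)/\beta$. By (1), $F(U)$ vanishes nowhere on $\partial\Omega$.

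Condition (NC) cannot be replaced by the spectral condition together with the absence of collisions at finite times. Let $\Omega$ consist of the unit balls centred at $\pm2e_1$. On them take $\mu=1$, $w=1-|x\mp2e_1|^2$ and $u_0=x\mp e_1$. Then $Du_0=\mathrm{Id}$, and under the free flow the balls stay at distance $2$. Under the Euler flow they have centres $\pm(2+t)e_1$ and radius $\lambda(t)$, where
$$
\lambda_{tt}=2\delta(1+\alpha)\lambda^{-1-\beta},\qquad \lambda(0)=\lambda_t(0)=1 .
$$
They collide in finite time for every $\delta>0$.

**Remark 11 (finite regularity).** The $C^3$ bounds in Lemma 9 involve only $C^M$ norms of the data. Smoothing the data and applying the Arzelà–Ascoli theorem therefore gives global $C^2$ solutions for $C^M$ data in Theorems 1(i) and 2.

## 5. Proof of Theorem 3

Here $\delta=1$. We write $f=O(\sigma^\lambda)$ if $\|f\|_{C^k}\le C_k\sigma^\lambda$ near $\sigma=0$ for every $k$. If $\xi$ and $\tilde\xi$ are $O(1)$ and their Jacobian determinants have a positive lower bound, then
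$$
\xi-\tilde\xi=O(\sigma^\lambda)\quad\Longrightarrow\quad F(\xi)-F(\tilde\xi)=O(\sigma^\lambda). \tag{18}
$$
Let $\mathcal R(\xi)=\xi''+\sigma^{\beta-2}F(\xi)$ and $n=\lfloor1/\beta\rfloor$. Put
$$
\varphi_U=\sigma\Phi_U=U+\sum_{1\le j<1/\beta}\sigma^{j\beta}U_j-(\sigma\log\sigma)\,U_* .
$$
By the definition of the coefficients and Taylor's theorem,
$$
\varphi_U''=-\sum_{j=1}^n\sigma^{j\beta-2}f_j,\qquad F(\varphi_U)=\sum_{j=1}^n\sigma^{(j-1)\beta}f_j+O(\sigma^{n\beta}|\log\sigma|).
$$
Fix $\lambda_0$ with $0<\lambda_0<(n+1)\beta-1$. Then $\lambda_0<\beta$ and
$$
\mathcal R(\varphi_U)=O(\sigma^{\lambda_0-1}). \tag{19}
$$

**Existence of scattering data.** Let $\zeta$ be expanding. By Lemma 8, (4) and (5), we have $\zeta=O(1)$ and $\zeta'=O(\sigma^{\nu-1})$. Hence $\zeta=U+O(\sigma^\nu)$ for some $U\in\mathrm{Emb}$.

Let $\psi=\zeta-\varphi_U$. Then $\psi=O(\sigma^\lambda)$ for some $\lambda\in(0,1)$, which we choose so that $\lambda+j\beta\ne1$ for all integers $j$. By (18) and (19),
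$$
\psi''=O(\sigma^{\lambda+\beta-2})+O(\sigma^{\lambda_0-1}).
$$
If $\lambda+\beta<1$, this gives $\psi'=O(\sigma^{\lambda+\beta-1})$. Since $\psi\to0$, it follows that $\psi=O(\sigma^{\lambda+\beta})$, so we may replace $\lambda$ by $\lambda+\beta$. After finitely many steps $\lambda+\beta>1$, and $\psi''$ is integrable at $0$. Thus, for some smooth $V$ and some $\lambda_1>0$,
$$
\psi'=V+O(\sigma^{\lambda_1}),\qquad \psi=\sigma V+O(\sigma^{1+\lambda_1}). \tag{20}
$$
Therefore $\eta-\Phi_U=\psi/\sigma\to V$. The pair is unique, because necessarily $U=\lim\eta/t$. This proves (i).

**Uniqueness of the solution.** Let $\zeta$ and $\bar\zeta$ be expanding solutions with the same pair, and let $\theta=\zeta-\bar\zeta$. By (20), $\theta=O(\sigma^{1+\lambda})$ and $\theta'=O(\sigma^\lambda)$ for some $\lambda>0$. Then (18) gives $\theta''=O(\sigma^{\lambda+\beta-1})$. Integrating from $0$ improves $\lambda$ to $\lambda+\beta$. So $\theta$ and $\theta'$ vanish to infinite order at $\sigma=0$.

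Proposition 7 applies on the common interval of existence, with $N=N_0$ and $R=0$. Letting $\sigma_1\to0$ in (7) gives $\theta=0$.

**Existence of the solution.** Given $(U,V)$, we follow the usual scheme for wave operators and first build an accurate approximate solution. Let $\xi_0=\varphi_U+\sigma V$. By (18), (19) and $\lambda_0<\beta$, we have $\mathcal R(\xi_0)=O(\sigma^{\lambda_0-1})$. For small $\sigma$ define
$$
\xi_{j+1}=\xi_j-\int_0^\sigma(\sigma-s)\,\mathcal R(\xi_j)(s)\,ds .
$$
Then
$$
\xi_{j+1}''=-\sigma^{\beta-2}F(\xi_j),\qquad \mathcal R(\xi_{j+1})=\sigma^{\beta-2}\big(F(\xi_{j+1})-F(\xi_j)\big).
$$
By induction and (18),
$$
\mathcal R(\xi_j)=O(\sigma^{\lambda_0-1+j\beta}),\qquad \xi_j-\xi_0=O(\sigma^{1+\lambda_0}).
$$
Fix $j\ge1$ with $\lambda_0-1+j\beta\ge\chi$, and put $\bar\zeta=\xi_j$. On some interval $(0,\sigma_0]$ we have $\bar\zeta\in\mathrm{Emb}$ and $\iota(\bar\zeta)\ge\iota(U)/2$. On this interval, for every $N$, hypotheses (H1) and (H2) hold and $R\le C_N\sigma^\chi$.

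For $0<s<\sigma_0$ let $\zeta^s$ be the solution with the Cauchy data of $\bar\zeta$ at $\sigma=s$. As in Lemma 9, fix $\varepsilon_1\in(0,1]$ such that $A_{N_0}\le\varepsilon_1$ implies $\iota(\zeta^s)\ge\iota(U)/4$. For $\sigma\ge s$, and as long as $A_{N_0}\le\varepsilon_1$, estimate (7) gives
$$
A_{N_0}(\sigma)\le C\sigma^{\chi+1},
$$
with $C$ independent of $s$. Shrink $\sigma_0$ so that $C\sigma_0^{\chi+1}\le\varepsilon_1/2$. By continuity and Theorem 4, each $\zeta^s$ exists on $[s,\sigma_0]$.

Induction on $N$ in (7) gives $A_N\le C_N\sigma^{\chi+1}$ on $[s,\sigma_0]$ for every $N$, uniformly in $s$. Equation (4) then bounds all $\sigma$-derivatives on compact subintervals of $(0,\sigma_0]$. By the Arzelà–Ascoli theorem, $\zeta^s$ converges along a sequence $s\to0$ to a smooth solution $\zeta$ on $(0,\sigma_0]$. It satisfies
$$
\iota(\zeta)\ge\iota(U)/4,\qquad \zeta=\varphi_U+\sigma V+O(\sigma^{1+\lambda_0})+O(\sigma^{1+\chi}).
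$$
Hence $\eta=\zeta/\sigma$ is expanding and has scattering data $(U,V)$. ∎
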